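# Sparse rigidity of balanced minimal cycles, and a counterexample to the colored strong Lefschetz conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Oba's conjecture on the sparse rigidity of $\mathbf a$-balanced minimal cycle complexes, for every coefficient group and in a stronger rank-selected form. In particular, for $d\ge3$ every balanced $(d-1)$-pseudomanifold, orientable or not and normal or not, has an infinitesimally rigid realization in $\mathbb R^d$ with the vertices of color $i$ on the $i$th coordinate axis. We also disprove the colored strong Lefschetz conjecture of Cook, Juhnke-Kubitzke, Murai and Nevo, for polytopes of every dimension $d\ge4$.

## 1. Introduction

Let $\Gamma$ be an abelian group. A *subchain* of a simplicial chain over $\Gamma$ is obtained by setting some coefficients to zero. A nonzero cycle is *minimal* if no proper nonzero subchain is a cycle. A *minimal $(d-1)$-cycle complex* is a $(d-1)$-simplex, or the complex generated by the support of a minimal $(d-1)$-cycle over some $\Gamma$. Every pseudomanifold is an example, with $\Gamma=\mathbb Z/2$.

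Let $\mathbf a=(a_1,\dots,a_m)$ be a vector of positive integers with sum $d$. A pure $(d-1)$-complex $\Delta$ with a coloring $\kappa:V\to[m]$ of its vertices is *$\mathbf a$-balanced* if every facet has $a_i$ vertices of color $i$. It is *balanced* if $\mathbf a=(1,\dots,1)$. Put $V_i=\kappa^{-1}(i)$. For $I\subseteq[m]$, let $\Delta_I$ be the subcomplex induced on $\kappa^{-1}(I)$, and let $\mathbf a_I=(a_i)_{i\in I}$.

A configuration $\mathbf p:V\to\mathbb R^d=\mathbb R^{a_1}\oplus\dots\oplus\mathbb R^{a_m}$ is *sparse* if each $\mathbf p_v$ lies in the summand numbered $\kappa(v)$. It is *generic sparse* if its unconstrained coordinates are algebraically independent over $\mathbb Q$. The graph $G(\Delta)$ is *sparse rigid* if it is infinitesimally rigid at some sparse configuration, or equivalently at every generic sparse one. Call $\mathbf a$ *admissible* if $d\ge3$ and $\mathbf a\ne(d-1,1),(1,d-1)$.

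### Previous results

Fogelsanger [F] proved that graphs of minimal $(d-1)$-cycle complexes are generically rigid in $\mathbb R^d$ for $d\ge3$. Cook, Juhnke-Kubitzke, Murai and Nevo [CJMN] proved that balanced $2$-spheres are sparse rigid.

Oba [O1, Conjectures 1.1 and 1.2] conjectured that every $\mathbf a$-balanced minimal cycle complex is sparse rigid when $\mathbf a$ is admissible. He showed that the types $(d-1,1)$ and $(1,d-1)$ must be excluded, and proved the following.

* **(A)** If $\Delta$ is a balanced minimal cycle complex and $|I|\ge3$, then $G(\Delta_I)$ is generically rigid in $\mathbb R^{|I|}$ [O1, Theorem 4.1].
* **(B)** Every $\mathbf a$-balanced minimal cycle complex is sparse rigid if $d\ge3$ and all $a_i\ge2$ [O1, Theorem 6.1].
* **(C)** The conjecture holds for Kalai's class $\mathcal C_d$. This class consists of the $2$-spheres when $d=3$, and contains the connected homology manifolds when $d\ge4$ [O1, Theorem 7.2].

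Oba later proved a multigraded strong Lefschetz theorem for spheres, with versions for manifolds and cycles in characteristic $2$ [O2]. That theorem concerns multidegrees $\mathbf b\le\mathbf a/2$, so it excludes the linear forms of a color with $a_i=1$. To my knowledge, the conjecture was open even for balanced triangulated surfaces.

### New results

**Theorem 1.** *Let $\Delta$ be an $\mathbf a$-balanced minimal cycle complex over any abelian group. Then $G(\Delta_I)$ is sparse rigid for every $I\subseteq[m]$ such that $\mathbf a_I$ is admissible.*

The case $I=[m]$ is Oba's conjecture, and the theorem contains (A), (B) and (C). By the equivalence in [O1, Section 5], it has the following algebraic consequence for admissible $\mathbf a$. There are an $\mathbf a$-colored linear system of parameters $\Theta$ and a linear form $\ell$ such that multiplication by $\ell$ on $\mathbb R[\Delta]/(\Theta)$ is injective from degree $1$ to degree $2$.

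Our second result limits how far such statements extend. For a balanced $(d-1)$-sphere $\Delta$ and a field $\mathbb F$, put
$$A(\Delta)=\mathbb F[\Delta]/(\theta_1,\dots,\theta_d),\qquad \theta_i=\sum_{v\in V_i}x_v .$$
Conjecture 1.3 of [CJMN], proved there for $d=3$, asserts that in characteristic $0$ this algebra has the *strong Lefschetz property*, at least when $\Delta$ is polytopal. This means that for some linear form $\ell$, all the maps $\ell^{d-2i}:A_i\to A_{d-i}$ with $i<d/2$ are bijective.

Problem 4.2 of [JM] also asks about the *weak Lefschetz property*, which requires all the maps $\ell:A_i\to A_{i+1}$ to have maximal rank. The counterexamples in [CJMN, O1, O2] concern the two-color types $(d-i,i)$ and do not answer these questions.

**Theorem 2.** *Let $\mathbb F$ be any field.*

1. *For every $d\ge4$ there is a balanced simplicial $d$-polytope $Q$ such that $A(\partial Q)$ fails the strong Lefschetz property. For $d=4$ there is one with $48$ vertices.*
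2. *For $d=5$ and every $d\ge7$ there is one that fails the weak Lefschetz property.*

The weak property holds over $\mathbb R$ for $d=4$, by (C) and duality. We do not decide it for $d=6$.

### Method

We show that an infinitesimal motion splits every cycle, minimal or not, into subcycles that move rigidly. Unlike minimality, this statement can be checked in links. The coning method of Whiteley [W] and Kalai [K] then reduces it to three colors in dimension two. There we work one prime at a time, and differentiate a motion with respect to the positions of the vertices.

The case of the prime $2$ ends with an anisotropy argument in the spirit of Papadakis and Petrotou [PP]. Result (B) is used only when $|I|\le2$. All new cases are proved without it.

## 2. The key algebraic statement

Let $X$ be a balanced $2$-complex. In this section $u,v,w$ denote vertices of colors $1,2,3$ respectively, and triangles are oriented as $(u,v,w)$. A chain $\mu=(\mu_{uvw})$ is a cycle exactly when
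$$\sum_u\mu_{uvw}=\sum_v\mu_{uvw}=\sum_w\mu_{uvw}=0, \tag{1}$$
with the other two indices fixed in each sum.

An *$\mathbb F_p$-circuit* is a nonzero cycle over $\mathbb F_p$ with inclusion-minimal support. Any cycle over an extension field that is supported on a circuit is a scalar multiple of it. The support of a circuit is strongly connected, meaning that its triangles are connected through shared edges.

Let $t=(t_x)_{x\in V}$ be indeterminates. Consider the linear system
$$g_xt_y+t_xg_y=\alpha_{x,\kappa(y)}+\alpha_{y,\kappa(x)}\qquad(xy\text{ an edge of }X) \tag{2}$$
in the unknowns $g_x$ and $\alpha_{x,j}$, where $j\ne\kappa(x)$.

**Proposition 3.** *Suppose $X$ is generated by the support of an $\mathbb F_p$-circuit $\mu$, for some prime $p$. Then in every solution of (2) over $\mathbb Q(t)$, the function $g$ is constant on each color class.*

### 2.1. Reduction modulo $p$

For any scalars $c_1,c_2,c_3$, the values $g_x=c_{\kappa(x)}$ and $\alpha_{x,j}=c_jt_x$ solve (2). So if the proposition fails, there is a solution with $g\ne0$ and with $g=0$ on the vertices of one triangle.

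Let $\mathcal O$ be the localization of $\mathbb Z[t]$ at the prime ideal $(p)$. It is a discrete valuation ring with residue field $K=\mathbb F_p(t)$. Scale the solution so that $g\in\mathcal O^V$ and $g\not\equiv0\pmod p$.

We may also assume that all $\alpha_{x,j}$ lie in $\mathcal O$. Indeed, on a connected component of the bipartite graph with colors $i,j$, we may add a scalar to all $\alpha_{x,j}$ with $x\in V_i$ and subtract it from all $\alpha_{y,i}$ with $y\in V_j$. Make one of these values zero. Then (2) puts the others in $\mathcal O$.

We use the same letters for the reductions modulo $p$, and will prove that
$$\sum_w\mu_{uvw}g_w=0\quad\text{in }K,\qquad\text{for all }u,v. \tag{3}$$
Given (3), the chain $(\mu_{uvw}g_w)$ satisfies (1), so it is a multiple of $\mu$. Hence the reduction of $g$ is constant on $V_3$, and by symmetry on each color class. It is therefore zero, a contradiction. It remains to prove (3).

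### 2.2. A trilinear form

For a $K$-valued function $\phi$ on the triangles of $X$, write
$$\langle\phi\rangle=\sum_{u,v,w}\mu_{uvw}\,\phi(u,v,w).$$
By (1), $\langle\phi\rangle=0$ whenever $\phi$ depends on at most two of $u,v,w$.

Define a symmetric trilinear form on $K^V$, with coefficients in $\mathbb F_p$, by
$$C(h,h',h'')=\big\langle (h_uh'_v+h'_uh_v)h''_w+(h_uh'_w+h'_uh_w)h''_v+(h_vh'_w+h'_vh_w)h''_u\big\rangle .$$
Equations (1) and (2) give
$$C(g,t,\cdot)=0. \tag{4}$$

Let $\delta_x$ be the unit vector at $x$, and let $\partial_x=\partial/\partial t_x$ act on vectors entrywise. The following lemma is a standard fact about kernels of generic Hessians, in the tradition of Gordan and Noether.

**Lemma 4.** *If $C(h,t,\cdot)=C(h',t,\cdot)=0$, then $C(h,h',\cdot)=0$.*

*Proof.* Differentiation gives $C(\partial_xh,t,\cdot)+C(h,\delta_x,\cdot)=0$. Evaluating at $h'$ gives $C(h,\delta_x,h')=0$ for every $x$. ∎

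### 2.3. Proof of (3) for odd $p$

Let $E=K^{V_1\cup V_2}$. When $g$ and $t$ are used as elements of $E$, we mean their restrictions. For $z\in V_3$, define a symmetric bilinear form on $E$ by
$$q_z(h,h')=\sum_{u,v}\mu_{uvz}(h_uh'_v+h'_uh_v)=C(h,h',\delta_z).$$
By (1), (4) and Lemma 4,
$$\sum_zq_z=0,\qquad q_z(g,t)=0,\qquad q_z(g,g)=0. \tag{5}$$

Let $b=(\alpha_{x,3})_x\in E$. For a neighbor $x$ of $z$, equation (2) says $b_x-t_zg_x-g_zt_x=-\alpha_{z,\kappa(x)}$. The right side depends only on $z$ and the color of $x$. So (1) gives
$$b-t_zg-g_zt\in\operatorname{rad}q_z. \tag{6}$$

For $h\in E$, put $\partial_h=\sum_{x\in V_1\cup V_2}h_x\partial_x$. Then $\partial_ht=h$ in $E$, and $\partial_ht_z=0$ for $z\in V_3$. Define the $K$-linear operator
$$J:E\to E,\qquad Jh=\partial_hb .$$
For each value $\lambda\in K$ taken by $g$ on $V_3$, put
$$q_\lambda=\sum_{z\in V_3:\ g_z=\lambda}q_z .$$
We show that every $q_\lambda$ is zero, which implies (3).

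**Step 1: $q_\lambda(g,\cdot)=0$.** The form $q_z$ has coefficients in $\mathbb F_p$, so differentiating (6) gives
$$Jh-t_z\,\partial_hg-(\partial_hg_z)\,t-g_zh\in\operatorname{rad}q_z .$$
Pair this vector with $g$. By (5), $q_z(g,t)=0$ and $q_z(g,\partial_hg)=\tfrac12\partial_h\big(q_z(g,g)\big)=0$. Therefore
$$q_z(g,Jh)=g_z\,q_z(g,h).$$
Thus the functional $q_z(g,\cdot)$ lies in the $g_z$-eigenspace of the transpose $J^*$. These functionals sum to zero, and eigenspaces for distinct eigenvalues are independent. Hence $q_\lambda(g,\cdot)=0$ for each $\lambda$.

**Step 2: isotropic subspaces.** Call a subspace of $K^V$ or $E$ *constant* if it is spanned by vectors with entries in $\mathbb F_p$. Equivalently, it is cut out by linear equations over $\mathbb F_p$. Constant subspaces are stable under every $\partial_x$. Their sums and intersections are constant.

Let $U\subseteq K^V$ be spanned by the indicator vectors of the sets $\{x\in V_i:g_x=\lambda\}$, for $i\in[3]$ and $\lambda\in K$. It is constant and contains $g$. Step 1, applied to each of the three colors, says that $C(g,U,K^V)=0$. So the constant subspace
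$$N=\{n\in U:\ C(n,U,K^V)=0\}$$
contains $g$. Let $N'$ be its projection to $E$. Since $N\subseteq U$, we have $q_z(N',N')=0$ for all $z\in V_3$.

Put $b_\lambda=b-\lambda t$. The constant subspace
$$\bigcap_{z\in V_3:\ g_z=\lambda}\big(N'+\operatorname{rad}q_z\big)$$
contains $b_\lambda$, by (6). It is totally isotropic for each $q_z$ in the intersection, and hence for $q_\lambda$. Working over $\mathbb F_p$, enlarge it to a maximal constant totally isotropic subspace $L_\lambda$ for $q_\lambda$.

The matrix of $q_\lambda$ has the form $\left(\begin{smallmatrix}0&Z\\Z^{\mathsf T}&0\end{smallmatrix}\right)$. Modulo its radical, $q_\lambda$ is therefore hyperbolic of dimension $2r_\lambda$, where $r_\lambda=\operatorname{rank}Z$. By Witt's theorem,
$$\dim\big(L_\lambda/\operatorname{rad}q_\lambda\big)=r_\lambda .$$
We also have
$$b_\lambda\in L_\lambda,\qquad \partial_hb_\lambda\in L_\lambda,\qquad q_\lambda(b_\lambda,t)=0, \tag{7}$$
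where the last equation follows from (5) and (6).

**Step 3: generalized eigenspaces.** Suppose $q_\lambda\ne0$. Then $q_\lambda(t,t)=2\sum Z_{uv}t_ut_v\ne0$, so $t\notin L_\lambda$. Put
$$M_\lambda=\{s\in L_\lambda+Kt:\ q_\lambda(s,t)=0\},\qquad \Phi_\lambda=\{q_\lambda(s,\cdot):s\in M_\lambda\}\subseteq E^*.$$
The space $M_\lambda$ is a hyperplane of $L_\lambda+Kt$ containing $\operatorname{rad}q_\lambda$. Hence $\dim\Phi_\lambda=r_\lambda$.

Let $s=l+ct\in M_\lambda$, with $l\in L_\lambda$ and $c\in K$. Since $(J-\lambda)h=\partial_hb_\lambda+(\partial_h\lambda)t$, we obtain from (7)
$$q_\lambda\big(s,(J-\lambda)h\big)=q_\lambda(s,\partial_hb_\lambda)=c\,q_\lambda(t,\partial_hb_\lambda)=-c\,q_\lambda(b_\lambda,h).$$
The last equality comes from differentiating $q_\lambda(b_\lambda,t)=0$.

Taking $s=b_\lambda$, for which $c=0$, shows that $J^*-\lambda$ kills $q_\lambda(b_\lambda,\cdot)$. The same formula then shows that $(J^*-\lambda)^2$ kills all of $\Phi_\lambda$.

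**Step 4: counting dimensions.** Suppose some $q_\lambda$ is nonzero, and let $\lambda$ range over the values for which this is so. Put $R=\bigcap_\lambda\operatorname{rad}q_\lambda$, and note that $t\notin R$.

The spaces $\Phi_\lambda$ lie in distinct generalized eigenspaces of $J^*$, so their sum is direct. They all annihilate $R+Kt$. Therefore
$$\sum_\lambda r_\lambda\le\dim(E/R)-1 .$$

On the other hand, $E/R$ embeds diagonally in the orthogonal direct sum of the spaces $(E/\operatorname{rad}q_\lambda,\ q_\lambda)$. This sum is nondegenerate of dimension $2\sum r_\lambda$. The image is totally isotropic, because $\sum q_\lambda=0$. Therefore
$$\dim(E/R)\le\sum_\lambda r_\lambda .$$
This contradiction proves (3) for odd $p$.

### 2.4. Proof of (3) for $p=2$

In characteristic $2$, the pair $g=t$, $\alpha=0$ solves (2). We must therefore use the fact that our solution lifts to $\mathcal O$.

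For an edge $xy$ whose missing color is $k$, and for a triangle $uvw$, define elements of $\mathcal O$ by
$$\eta_{xy}=g_x\alpha_{y,k}+g_y\alpha_{x,k},\qquad P_{uvw}=g_ug_vt_w+g_ut_vg_w+t_ug_vg_w .$$
Multiply equation (2) for each edge of a triangle by the value of $g$ at the opposite vertex, and add. This gives, in $\mathcal O$,
$$\eta_{uv}+\eta_{uw}+\eta_{vw}=2P_{uvw}. \tag{8}$$

**Step 1: $\langle P\rangle^2=\langle\eta_{uw}\eta_{vw}\rangle$ in $K$.** Each edge $e$ lies in an even number $2\gamma_e$ of triangles of $X$. Summing (8) over all triangles and dividing by $2$ gives $\sum P_{uvw}=\sum_e\gamma_e\eta_e$ in $\mathcal O$. Equation (8) also gives
$$2\eta_{uw}\eta_{vw}\equiv\eta_{uv}^2-\eta_{uw}^2-\eta_{vw}^2\pmod 4 .$$
Sum this over the triangles, divide by $2$, and reduce modulo $2$. The result is
$$\langle\eta_{uw}\eta_{vw}\rangle=\sum_e\gamma_e\eta_e^2=\Big(\sum_e\gamma_e\eta_e\Big)^2=\langle P\rangle^2 .$$

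From now on we work in $K$. There (8) reads $\eta_{uw}=\eta_{uv}+\eta_{vw}$. Together with (1), this implies
$$\langle\eta_{xy}\,\phi_z\rangle=0\qquad\text{for all }\phi\in K^V\text{ and }x,y,z\in\{u,v,w\}\text{ with }x\ne y. \tag{9}$$

**Step 2: two auxiliary vectors.** Let $\mathcal R$ be the linear map sending $(h,\beta)$ to the edge function
$$xy\ \longmapsto\ h_xt_y+t_xh_y+\beta_{x,\kappa(y)}+\beta_{y,\kappa(x)} .$$
Thus $\mathcal R(g,\alpha)=0$. Let $\eta^{ij}$ equal $\eta$ on edges with colors $i,j$, and zero on all other edges. We claim that $\eta^{ij}\in\operatorname{im}\mathcal R$.

Let $\omega$ be an edge function orthogonal to $\operatorname{im}\mathcal R$, and write $y\sim x$ for adjacency. For every vertex $x$ and color $c$,
$$\sum_{y\sim x,\ y\in V_c}\omega_{xy}=0,\qquad \sum_{y\sim x}\omega_{xy}t_y=0 .$$
Applying $\partial_x$ to $\mathcal R(g,\alpha)=0$ and pairing with $\omega$ gives
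$$\sum_{y\sim x}\omega_{xy}g_y=0. \tag{10}$$
These three identities and (2) give
$$\sum_{y\sim x}\omega_{xy}\alpha_{y,\kappa(x)}=0. \tag{11}$$

Let $k$ be the color other than $i,j$. Using (10) and then (11), we find
$$\sum_e\omega_e\eta^{ij}_e
=\sum_{x\notin V_k}\alpha_{x,k}\sum_{y\sim x,\ y\notin V_k}\omega_{xy}g_y
=\sum_{x\notin V_k}\alpha_{x,k}\sum_{z\sim x,\ z\in V_k}\omega_{xz}g_z
=\sum_{z\in V_k}g_z\sum_{x\sim z}\omega_{xz}\alpha_{x,k}=0 .$$
This proves the claim. Choose $(h,\beta)$ and $(h',\beta')$ with
$$\mathcal R(h,\beta)=\eta^{13},\qquad\mathcal R(h',\beta')=\eta^{23}.$$

**Step 3: $\langle P\rangle=0$.** Put $H_{xy}=h_xt_y+t_xh_y$, and define $H'$ likewise from $h'$. Up to adding functions of a single vertex:

* $H_{uw}$ equals $\eta_{uw}$, and $H'_{vw}$ equals $\eta_{vw}$;
* $H_{uv}$, $H_{vw}$, $H'_{uv}$ and $H'_{uw}$ are zero.

By (1) and (9), it follows that $C(h,t,\cdot)=C(h',t,\cdot)=0$ and that
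$$\langle H_{uw}H'_{vw}+H'_{uw}H_{vw}\rangle=\langle\eta_{uw}\eta_{vw}\rangle .$$
Lemma 4 gives $C(h,h',\cdot)=0$ as well. Direct expansion in characteristic $2$ gives
$$H_{uw}H'_{vw}+H'_{uw}H_{vw}=t_w^2\,(h_uh'_v+h'_uh_v)+t_wh'_w\,H_{uv}+t_wh_w\,H'_{uv}.$$
The three terms on the right have bracket zero, because $C(h,h',\cdot)$, $C(h,t,\cdot)$ and $C(h',t,\cdot)$ vanish, respectively. Hence $\langle\eta_{uw}\eta_{vw}\rangle=0$, and Step 1 gives $\langle P\rangle=0$.

**Step 4: anisotropy.** For $z\in V_3$,
$$0=\partial_z\langle P\rangle=C(\partial_zg,g,t)+\sum_{u,v}\mu_{uvz}g_ug_v .$$
The first term vanishes by (4). So $\langle g_ug_v\phi_w\rangle=0$ for every $\phi\in K^V$.

By (2) and (1),
$$\big\langle(g_ut_w+t_ug_w)(g_vt_w+t_vg_w)\big\rangle=\big\langle(\alpha_{u,3}+\alpha_{w,1})(\alpha_{v,3}+\alpha_{w,2})\big\rangle=0 .$$
The left side expands as
$$\langle g_ug_vt_w^2\rangle+\langle(g_ut_v+t_ug_v)\,t_wg_w\rangle+\langle t_ut_vg_w^2\rangle .$$
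We have just shown that the first term is zero, and the second is zero by (4). Therefore
$$0=\langle t_ut_vg_w^2\rangle=\sum_{u,v}t_ut_v\Big(\sum_w\mu_{uvw}g_w\Big)^2 .$$
Distinct squarefree monomials in $t$ are linearly independent over $\mathbb F_2(t_x^2:x\in V)$, which is the subfield of squares of $K$. So every inner sum vanishes. This proves (3) and completes the proof of Proposition 3. ∎

## 3. Proof of Theorem 1

### 3.1. Motions in homogeneous coordinates

Let $X$ be a pure $(d-1)$-complex, and let $\hat{\mathbf p}:V\to\mathbb R^{d+1}$ be linearly independent on each facet. A *motion* is a family of linear functionals $f_x$ on $\mathbb R^{d+1}$ such that
$$f_x(\hat{\mathbf p}_x)=0\quad(x\in V),\qquad f_x(\hat{\mathbf p}_y)+f_y(\hat{\mathbf p}_x)=0\quad(xy\text{ an edge}).$$
For each facet $F$ there is a unique alternating bilinear form $S_F$ with
$$f_x=S_F(\hat{\mathbf p}_x,\cdot)\qquad\text{for all }x\in F .$$
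To see this, complete $\hat{\mathbf p}(F)$ to a basis by adding one vector.

An ordinary infinitesimal motion $\dot{\mathbf p}$ of a configuration $\mathbf p$ in $\mathbb R^d$ gives a motion in this sense, by setting
$$\hat{\mathbf p}_x=(\mathbf p_x,1),\qquad f_x(s,s_0)=\dot{\mathbf p}_x\cdot(s-s_0\mathbf p_x).$$
If all the forms $S_F$ coincide, then $\dot{\mathbf p}_x=M\mathbf p_x+c$ for a skew-symmetric matrix $M$ and a vector $c$. That is, $\dot{\mathbf p}$ is trivial.

For a $(d-1)$-chain $\mu$ of $X$, let $\mu_S$ be its subchain on the facets with $S_F=S$. We say that the motion *splits* a cycle $\mu$ if every $\mu_S$ is a cycle.

### 3.2. Three colors and arbitrary coefficients

**Lemma 5.** *Let $X$ be a balanced $2$-complex and let $e_0,e_1,e_2,e_3$ be a basis of $\mathbb R^4$. Let $\hat{\mathbf p}_x=e_{\kappa(x)}+t_xe_0$, where the real numbers $t_x$ are algebraically independent over $\mathbb Q$. Then every motion splits every $2$-cycle of $X$, over any abelian group $\Gamma$.*

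*Proof.* Fix a motion $f$. For each form $S$ occurring among the $S_F$, put
$$V_S=\{x:\ f_x=S(\hat{\mathbf p}_x,\cdot)\}.$$
Let $X_S$ consist of all subsets of $V_S$ with distinct colors, and let $Y=\bigcup_SX_S\supseteq X$. Then $f$ is a motion of $Y$. Every triangle $F$ of $X_S$ has $S_F=S$, so distinct complexes $X_S$ share no triangle.

*Circuits.* We claim that each $\mathbb F_p$-circuit of $Y$ lies in a single $X_S$. The values
$$g_x=f_x(e_0),\qquad \alpha_{x,j}=-f_x(e_j)$$
form a real solution of (2). Real solutions are real linear combinations of solutions over $\mathbb Q(t)$. By Proposition 3, $g$ is therefore constant on each color class of the circuit.

Take two triangles of the circuit that share an edge. After permuting colors, they are $F=uvw$ and $F'=uvw'$. The form $D=S_F-S_{F'}$ has $\hat{\mathbf p}_u$ and $\hat{\mathbf p}_v$ in its radical, and
$$D(e_3,e_0)=g_w-g_{w'}=0 .$$
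Since $\hat{\mathbf p}_u,\hat{\mathbf p}_v,e_3,e_0$ is a basis, $D=0$. The claim follows by strong connectivity.

Circuits span the space of cycles over a field. So $f$ splits every $\mathbb F_p$-cycle of $Y$, for every prime $p$.

*Arbitrary coefficients.* Let $Z_S=Z_1(X_S;\mathbb Z)$. The complex $X_S$ is the join of three nonempty finite sets, so $H_1(X_S;\mathbb Z)=0$. The integral boundary map of $Y$ therefore factors as
$$C_2(Y)=\bigoplus_SC_2(X_S)\ \twoheadrightarrow\ \bigoplus_SZ_S\ \xrightarrow{\ \iota\ }\ C_1(Y),$$
where $\iota$ is summation.

Suppose $\iota((z_S)_S)$ is divisible by a prime $p$. Write $z_S=\partial c_S$ with $c_S\in C_2(X_S)$. Then $\sum c_S$ is a cycle modulo $p$, so each $c_S$ is a cycle modulo $p$. Thus $z_S/p$ is an integral chain. It is a cycle of $X_S$, so $z_S\in pZ_S$.

This shows that $\iota$ is injective modulo every prime. By the Smith normal form, $\iota$ has a left inverse over $\mathbb Z$. Hence $\iota\otimes\Gamma$ is injective.

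If $\mu$ is a cycle over $\Gamma$, its image in $\bigoplus_S Z_S\otimes\Gamma$ is therefore zero. So $\partial\mu_S=0$ for every $S$. ∎

### 3.3. All admissible types

For an oriented face $\sigma$ and a top-dimensional chain $\mu$, define the *link chain* $\mu^\sigma$ by giving $F'$ the coefficient of $\sigma*F'$ in $\mu$. For every ridge (codimension-one face) $\tau\supseteq\sigma$,
$$(\partial\mu)_\tau=\pm(\partial\mu^\sigma)_{\tau\setminus\sigma}. \tag{12}$$
In particular, link chains of cycles are cycles.

In an $\mathbf a$-balanced complex, each ridge has a unique *deficient color* $j$, of which it contains $a_j-1$ vertices.

**Proposition 6.** *Let $\mathbf a$ be admissible, let $X$ be $\mathbf a$-balanced, and let $\mathbf p$ be generic sparse. Then every motion at $\hat{\mathbf p}=(\mathbf p,1)$ splits every $(d-1)$-cycle $\mu$ of $X$, over any abelian group.*

*Proof.* If $m\le2$, admissibility forces all $a_i\ge2$. Write $\mu$ as a sum of minimal cycles with disjoint supports. By (B), $S_F$ is constant on each of them. So every $\mu_S$ is a cycle.

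Now let $m\ge3$, and fix a motion $f$ and a ridge $\tau$. We must show that $(\partial\mu_S)_\tau=0$ for all $S$.

Rename the colors so that the deficient color of $\tau$ is $3$. Obtain $\sigma$ from $\tau$ by deleting one vertex of color $1$ and one of color $2$. Then $|\sigma|=d-3$, and the link of $\sigma$ is a balanced $2$-complex with colors $1,2,3$.

Choose a facet $F_0\supseteq\tau$ and subtract $S_{F_0}(\hat{\mathbf p}_x,\cdot)$ from every $f_x$. This shifts all the forms $S_F$ equally. So we may assume that $f_x=0$ for $x\in\sigma$.

Let $K_0$ be the field generated by the coordinates of the linearly independent vectors $\mathbf p(\sigma)$. Choose the following linear functionals, with coefficients in $K_0$:

* for $i=1,2,3$, a nonzero functional $\varphi_i$ on $\mathbb R^d$ that depends only on the $i$th summand and kills the $a_i-1$ vectors $\mathbf p(\sigma\cap V_i)$;
* a functional $\xi$ on $\mathbb R^d$ with $\xi(\mathbf p_x)=1$ for all $x\in\sigma$.

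Define $\pi:\mathbb R^{d+1}\to\mathbb R^4$ by
$$\pi(s,s_0)=\big(s_0-\xi(s)\big)e_0+\sum_{i=1}^3\varphi_i(s)e_i .$$
This map is surjective and kills $\hat{\mathbf p}(\sigma)$. By dimension, its kernel is the span of $\hat{\mathbf p}(\sigma)$.

For a vertex $x$ of color $i$ in the link,
$$\pi(\hat{\mathbf p}_x)=c_x(e_i+t_xe_0),\qquad c_x=\varphi_i(\mathbf p_x)\ne0,\qquad t_x=\frac{1-\xi(\mathbf p_x)}{\varphi_i(\mathbf p_x)} .$$
The $t_x$ are nonconstant rational functions over $K_0$ in disjoint sets of independent variables. They are therefore algebraically independent.

Each such $x$ is adjacent to every vertex of $\sigma$, so $f_x$ vanishes on $\ker\pi$. Write $f_x=c_x\,f'_x\circ\pi$. Then $f'$ is a motion of the link at the points $e_{\kappa(x)}+t_xe_0$.

Let $S'_{F'}$ be the alternating form of $f'$ on a triangle $F'$ of the link. By uniqueness, $S_{\sigma\cup F'}=\pi^*S'_{F'}$. Since $\pi^*$ is injective, each nonzero chain $(\mu_S)^\sigma$ is one of the subchains $(\mu^\sigma)_{S'}$. These are cycles by Lemma 5. Now (12) gives $(\partial\mu_S)_\tau=0$. ∎

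### 3.4. Conclusion of the proof

If $\Delta$ is a simplex, then $\Delta_I$ has one facet, and the theorem follows from §3.1. So suppose $\Delta$ is generated by the support of a minimal cycle $\mu$.

Take a generic sparse configuration of $\Delta_I$ and a motion of it. For a face $F$ of $\Delta$, put $F_I=F\cap\kappa^{-1}(I)$. The facets of $\Delta_I$ are exactly the sets $F_I$ with $F$ a facet of $\Delta$. Let $\nu_S$ be the subchain of $\mu$ on the facets $F$ with $S_{F_I}=S$.

Let $\tau$ be a ridge of $\Delta$ with deficient color $j$.

* If $j\notin I$, all facets containing $\tau$ have the same $F_I$. So $\nu_S$ contains all of them or none, and $(\partial\nu_S)_\tau=0$.
* If $j\in I$, put $\sigma=\tau\setminus\tau_I$. Then $\mu^\sigma$ is a top-dimensional cycle of $\Delta_I$, and $(\nu_S)^\sigma=(\mu^\sigma)_S$. This is a cycle by Proposition 6, so $(\partial\nu_S)_\tau=0$ by (12).

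Thus every $\nu_S$ is a cycle. By minimality, only one of them is nonzero. All facets of $\Delta_I$ therefore have the same alternating form, and the motion is trivial. ∎

## 4. Proof of Theorem 2

Let $\Delta$ be a balanced $(d-1)$-sphere, and put $A=A(\Delta)$ and $n_i=|V_i|$. In $A$ we have $x_v^2=x_v\theta_{\kappa(v)}=0$. So the grading by colors takes the form $A=\bigoplus_{I\subseteq[d]}A_I$, and $\dim A_{\{i\}}=n_i-1$.

The algebra $A$ is Gorenstein with socle $A_d=A_{[d]}$, and its Hilbert function is the $h$-vector of $\Delta$ [S, Chapter II]. Hence $A_I$ is dual to $A_{[d]\setminus I}$.

For every linear form $\ell$,
$$\ell^{d-2}A_{\{1\}}\subseteq\bigoplus_{j\ne1}A_{[d]\setminus\{j\}} .$$
Consequently,
$$n_1-1>\sum_{j\ne1}(n_j-1)\quad\Longrightarrow\quad \ell^{d-2}:A_1\to A_{d-1}\text{ is not injective for any }\ell. \tag{13}$$
This dimension count is the mechanism behind Perazzo's classical forms with vanishing Hessian.

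**Part 1.** The $24$-cell has the vertices $\pm e_i\pm e_j$ in $\mathbb R^4$, for $1\le i<j\le4$. Two vertices are adjacent when their inner product is $1$. Its facets are $24$ octahedra.

Color the vertex $\pm e_i\pm e_j$ by the partition of $[4]$ into $\{i,j\}$ and its complement. This gives three classes of size $8$. Inner products within a class are even, so the coloring is proper.

Stellarly subdivide all $24$ facets, and give the new vertices a fourth color. Stellar subdivision preserves polytopality, and all $2$-faces of the $24$-cell are triangles. We obtain a balanced simplicial $4$-polytope $Q_4$. After renumbering the colors,
$$(n_1,n_2,n_3,n_4)=(24,8,8,8).$$
Since $23>21$, (13) applies.

For $d>4$, take a color-preserving connected sum of $r$ copies of $Q_4$, and then take a bipyramid $d-4$ times. Both operations produce balanced simplicial polytopes. The resulting $d$-polytope has
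$$(n_i-1)_{i}=(23r,\,7r,\,7r,\,7r,\,1,\dots,1).$$
So (13) applies as soon as $2r>d-4$.

**Part 2.** Joins of polytopal spheres are polytopal. With disjoint color sets, $A(\Delta'*\Delta'')=A(\Delta')\otimes A(\Delta'')$. Write a linear form on the join as $\ell=\ell'+\ell''$.

Suppose $y'$ and $y''$ are nonzero homogeneous elements of the two factors, with $(\ell')^2y'=0$ and $(\ell'')^2y''=0$. Then $\ell$ kills
$$\ell'y'\otimes y''-y'\otimes\ell''y''.$$
If this element is zero, then both of its terms are zero, since they have different bidegrees. In that case $\ell$ kills $y'\otimes y''$. In either case $\ell$ has a nonzero homogeneous kernel element of degree at most $\deg y'+\deg y''+1$.

For the factor $\partial Q_4$, Part 1 supplies an element of degree $1$ killed by the square of any given linear form. For the two-point sphere $S^0$, we have $A=\mathbb F[x]/(x^2)$ and can use the element $1$. So every linear form has a nonzero kernel element as follows.

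| Sphere | $d$ | Degree at most |
|---|---|---|
| $S^0*S^0$ | $2$ | $1$ |
| $\partial Q_4*S^0$ | $5$ | $2$ |
| $\partial Q_4*\partial Q_4$ | $8$ | $3$ |

A tensor product of kernel elements is a kernel element. Join the second or third sphere with $k\ge0$ copies of the first. This gives balanced polytopal spheres with $d=5+2k$ or $d=8+2k$. On each of them, every $\ell$ fails to be injective on some $A_i$ with $i<d/2$.

The $h$-vector of a simplicial polytope is symmetric and unimodal [S, Chapter III]. So $\dim A_i\le\dim A_{i+1}$, and the map $\ell:A_i\to A_{i+1}$ is not surjective either. Thus the weak Lefschetz property fails. ∎
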